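\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\SN}{\mathsf{SN}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\red}{\twoheadrightarrow}
\newcommand{\monus}{\mathbin{\dot{-}}}
\newcommand{\cC}{\mathsf{C}}
\newcommand{\cT}{\mathsf{T}}
\newcommand{\cG}{\mathsf{G}}
\newcommand{\cI}{\mathsf{I}}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\thaw}{\mathsf{thaw}}
\newcommand{\cmp}{\mathsf{cmp}}
\newcommand{\fr}{\operatorname{fr}}
\newcommand{\w}[1]{\mathit{#1}}
\newcommand{\ite}[3]{\text{if }#1>0\text{ then }#2\text{ else }#3}

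\title{Local Termination:\\ a universal order and a universal pair of combinators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Endrullis, de Vrijer and Waldmann characterised termination of a term rewriting system on a given set of terms by means of well-founded monotone partial algebras. Their theorem allows arbitrary orders and arbitrary partial operations. We determine how far both can be restricted for finite systems.

One order suffices for all problems: the algebra can be taken to consist of positive integers ordered by divisibility, with partial computable operations. This order is the least possible, since another order suffices precisely when it contains a copy of it. The domains of the operations cannot be required to be decidable. This fails already for a regular set of start terms and two non-erasing proper combinators of order two. For a single combinator of order two, in contrast, a partial model with at most three elements always accepts exactly the terminating terms.

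The two combinators have an undecidable word problem. This refutes Statman's conjecture that the word problem for proper combinators of order less than three is decidable.
\end{abstract}

\section{Introduction}

A term rewriting system (TRS) is \emph{locally} terminating on a set $L$ of terms if no term in $L$ starts an infinite reduction. The main theorem of Endrullis, de Vrijer and Waldmann~\cite{EVW10} says that this holds if and only if there is a well-founded monotone partial algebra in which the rules decrease and all terms of $L$ are defined. We call such an algebra a \emph{witness}. To search for a witness one has to fix an order, and a way of describing where the operations are defined. It is then natural to ask which of these choices lose generality.

For the order, some loss is familiar from global termination. The terminating system
\[
 f(a)\to f(b) \qquad\qquad g(b)\to g(a)
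\]
forces the values of $a$ and $b$ to be incomparable, so total orders do not suffice; see Zantema~\cite{Zan94}. Matrix and tuple interpretations~\cite{EWZ08,KV21} use partial orders on $\N^d$ and overcome this obstacle. We know of no earlier description of the orders that suffice for all systems.

For the domains, the automated methods of~\cite{EVW10} use finite partial models, that is, tree automata. Geser, Hofbauer and Waldmann~\cite{GHW19} later showed how to compute useful models of this kind for string rewriting. The approach has been particularly successful for combinators. The terminating terms of the Owl $\delta xy\to y(xy)$ and of the Starling $\mathsf{S}xyz\to xz(yz)$ form regular languages~\cite{Klo07,Wal00}, and models for both were found automatically in~\cite{EVW10}. Tree automata also prove non-termination~\cite{EZ15}, and Nakano and Iwami~\cite{NI24} settled eight further combinators in this way.

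Combinators that, like the Owl, take at most two arguments have been expected to be tame. Statman decided the word problem for the Lark~\cite{Sta89} and for larger families~\cite{Sta00}. He conjectured that it is decidable for all proper combinators of order less than three taken together. The question is Problem~7 of the TLCA list~\cite{TLCA} and Problem~96 of the RTA list~\cite{RTA}. To our knowledge it has remained open.

\paragraph{Outline and Contribution.}
We prove the following sharp form of the characterisation in~\cite{EVW10}.

\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}[(1)]
\item A finite TRS terminates on a set $L$ of ground terms if and only if there is a witness whose carrier is a decidable set of positive integers, whose order is proper divisibility, and whose operations are partial computable.
\item A well-founded partial order carries witnesses for all finite locally terminating systems if and only if the divisibility order embeds into it.
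\item There are two non-erasing proper combinators of order $2$, and a regular set $L$ on which they terminate, such that the set of defined terms of every witness for $L$ is undecidable.
\item For one proper combinator of order at most $2$, and for any finite set of proper combinators of order $1$, the terminating ground terms are the language of a finite partial model.
\end{enumerate}
\end{theorem}

Thus (2) shows that the order in (1) is optimal, and (3) that `partial computable' cannot be improved to `computable with decidable domain'. By (4), neither the number of combinators in (3) nor their order can be lowered.

Part (1), proved in Section~\ref{sec:order}, is a short recoding of the term algebra used in~\cite{EVW10}. The substance lies in the other parts. In Section~\ref{sec:optimal} we prove (2), using a single terminating TRS with ten rules. In Section~\ref{sec:relative} we show that (1) has no counterpart for relative termination. Section~\ref{sec:one} contains the proof of (4), which extends the analysis of the Owl to every combinator of its order.

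In Section~\ref{sec:two} we show that the Thrush $\cT xy\to yx$ and one further combinator of order $2$ can run any program. In Section~\ref{sec:undec} we derive (3) and refute Statman's conjecture, for weak equality as well as for $\beta$- and $\beta\eta$-equality.

\section{Preliminaries}

\subsection*{Term rewriting}
We follow~\cite{Ter03}. All signatures and TRSs are finite. We write $\red$ for the reflexive--transitive closure of $\to$. A term is \emph{terminating} if it has no infinite reduction, and $\SN_R(L)$ means that all terms in $L$ are terminating with respect to $R$. Truncated subtraction on $\N$ is written $\monus$.

Orthogonal TRSs are confluent. We use two further classical facts about a term $t$ of an orthogonal TRS~\cite[Section~4.8]{Ter03}.
\begin{itemize}
\item (O'Donnell) If an innermost reduction leads from $t$ to a normal form, then $t$ is terminating.
\item (Church) If the TRS is non-erasing and $t$ has a normal form, then $t$ is terminating.
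\end{itemize}

\subsection*{Partial algebras}
The following notions are from~\cite{EVW10}. A \emph{partial algebra} $\mathcal A$ has a non-empty carrier $A$ and a partial operation $\sem{f}$ on $A$ for each symbol $f$. The value $\sem{t,\alpha}$ of a term under an assignment $\alpha$ is computed bottom-up, and is undefined as soon as the value of a subterm is. The \emph{language} of $\mathcal A$ is the set of ground terms $t$ whose value $\sem{t}$ is defined.

Let $\succ$ be a relation on $A$. The algebra is \emph{monotone} if, whenever $a\succ b$ and $\sem f(\dots,a,\dots)$ is defined, $\sem f(\dots,b,\dots)$ is defined too and $\sem f(\dots,a,\dots)\succ\sem f(\dots,b,\dots)$. The relation $\succ$ is a \emph{partial model} for $R$ if, for every rule $\ell\to r$ and every $\alpha$ with $\sem{\ell,\alpha}$ defined, $\sem{r,\alpha}$ is defined and $\sem{\ell,\alpha}\succ\sem{r,\alpha}$. If equality has this property, we call $\mathcal A$ itself a partial model. The language of a finite partial model is regular, and closed under rewriting and subterms.

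\begin{definition}
A \emph{witness} for $R$ on a set $L$ of ground terms is a monotone partial algebra whose relation $\succ$ is well-founded and a partial model for $R$, and whose language contains $L$.
\end{definition}

\begin{theorem}[{\cite[Sections~3 and~4]{EVW10}}]\label{thm:evw}
$\SN_R(L)$ holds if and only if there is a witness for $R$ on $L$. In any witness, if $\sem s$ is defined and $s\to t$, then $\sem t$ is defined and $\sem s\succ\sem t$.
\end{theorem}

In particular, the language of a witness consists of terminating terms and is closed under rewriting and subterms.

\subsection*{Combinators}
A \emph{proper combinator of order $n$} is a constant $\cC$ with a rule $\cC x_1\dots x_n\to E$, where $E$ is built from $x_1,\dots,x_n$ by application alone. Application is a binary symbol, written as juxtaposition and associating to the left. The combinator is \emph{non-erasing} if every $x_i$ occurs in $E$. The rules of a set of proper combinators form an orthogonal TRS.

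\section{A Universal Order}\label{sec:order}

We represent a terminating term by its set of reducts, as one usually represents a partial order by principal ideals, and we code this set as a product of primes.

\begin{theorem}\label{thm:div}
For every TRS $R$ there is a monotone partial algebra $\mathcal D_R$ such that:
\begin{enumerate}[(i)]
\item the carrier is a decidable set of positive integers, and $a\succ b$ if and only if $b$ is a proper divisor of $a$;
\item the operations are partial computable;
\item $\succ$ is a partial model for $R$, and the language is the set of terminating ground terms.
\end{enumerate}
Hence $\SN_R(L)$ holds if and only if $\mathcal D_R$ is a witness for $R$ on $L$.
\end{theorem}

\begin{proof}
If no ground term terminates, take the carrier $\{1\}$ and leave all operations undefined. Otherwise, enumerate the ground terms effectively and without repetition, and let $p_s$ be the $n$-th prime if $s$ is the $n$-th term. By K\"onig's Lemma a terminating term $t$ has finitely many reducts. Put
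\[
 \#t=\prod_{t\red s}p_s .
\]
Then $\#s$ divides $\#t$ if and only if $t\red s$. As terminating terms lie on no cycle, $\#$ is injective, and $\#t\succ\#s$ is equivalent to $t\to^+s$.

The carrier is the image of $\#$. A number belongs to it if and only if it codes a finite set of terms that is closed under $\to$, contains no cycle, and has an element from which all others are reachable. This is decidable, and $t$ can be recovered from $\#t$. Define
\[
 \sem f(\#t_1,\dots,\#t_n)=\#f(t_1,\dots,t_n)
\]
if $f(t_1,\dots,t_n)$ terminates, and leave the value undefined otherwise. Exploring the reduction tree computes this partial function.

Subterms of terminating terms terminate. By induction, $\sem t$ is therefore defined exactly when $t$ terminates, and then equals $\#t$. Monotonicity holds because $\to^+$ is closed under contexts and preserves termination. Finally, every assignment $\alpha$ is the code of a ground substitution $\theta$. If $\sem{\ell,\alpha}$ is defined, then $\ell\theta$ terminates, so $r\theta$ does too, and $\sem{\ell,\alpha}=\#\ell\theta\succ\#r\theta=\sem{r,\alpha}$.
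\end{proof}

Together with Theorem~\ref{thm:evw}, this proves Theorem~\ref{thm:main}(1). For a globally terminating TRS that has ground terms, $\mathcal D_R$ is a total computable algebra.

\begin{example}
In the system from the introduction, give $a$, $b$, $f(a)$, $f(b)$, $g(a)$, $g(b)$ the primes $2,3,5,7,11,13$. Then $\sem{f(a)}=35\succ7=\sem{f(b)}$ and $\sem{g(b)}=143\succ11=\sem{g(a)}$, while $\sem a=2$ and $\sem b=3$ are incomparable.
\end{example}

\section{Optimality of the Order}\label{sec:optimal}

In this section we determine all orders that can take the place of divisibility. An \emph{embedding} of partial orders is a map that preserves and reflects the order.

\begin{definition}
A well-founded partial order $(P,>)$ is \emph{universal} if, whenever $\SN_R(L)$ holds, there is a witness for $R$ on $L$ whose carrier is a subset of $P$ and whose relation is the restriction of $>$.
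\end{definition}

The example in the introduction forces one pair of terms to be incomparable. We use the same principle for infinitely many pairs at once. Let $R_0$ consist of the following rules, where $a,b\in\{0,1\}$:
\begin{align*}
 1(x)&\to0(x) & \thaw(\bar a(x))&\to a(\thaw(x)) & \cmp(a(x),\bar b(y),z)&\to\cmp(x,y,z)\\
 0(\nil)&\to\nil & \thaw(\nil)&\to\nil & \cmp(1(x),\bar0(y),z)&\to\cmp(\thaw(z),z,z).
\end{align*}
We call $\bar0,\bar1$ the \emph{frozen} digits. The two schemes in the last column are the \emph{skip rules} and the \emph{reset rule}, respectively.

\begin{lemma}\label{lem:R0}
$R_0$ is terminating.
\end{lemma}

\begin{proof}
Let $\fr(t)\in\{0,1\}^*$ be the word spelled by the maximal sequence of frozen digits at the top of $t$. Rewriting does not change $\fr(t)$, since no side of a rule is a variable or has a frozen root. We show that each symbol, applied to terminating arguments, gives a terminating term.

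For $\nil$ and the four digits this is clear, since at most two root steps are possible. For $\thaw(u)$ we use induction on the length of $\fr(u)$. The first root step yields $\nil$ or a term $a(\thaw(u'))$, where $u'$ is terminating and $\fr(u')$ is shorter than $\fr(u)$.

Inspection of the rules shows that every reduct of $\thaw(z)$ has the form
\[
 a_1(\dots a_j(\nil)\dots)\qquad\text{or}\qquad a_1(\dots a_j(\thaw(z'))\dots),
\]
where $\fr(z)=b_1\dots b_jv$ with $a_i\le b_i$ for all $i\le j$, and $v=\fr(z')$ in the second case. Therefore:
\begin{equation}\label{eq:thaw}
 \text{if }\thaw(z)\red a_1(\dots a_{k-1}(1(u))\dots),\text{ then the $k$-th letter of $\fr(z)$ is $1$.}
\end{equation}

Now suppose that $\cmp$ applied to terminating arguments has an infinite reduction. The arguments remain terminating, so there are infinitely many root steps. A skip step at the root shortens $\fr$ of the second argument, so infinitely many root steps are resets. Consider two consecutive ones. The first produces a term $\cmp(\thaw(z),z,z)$. If $k-1$ skip steps at the root precede the second, then the $k$-th letter of $\fr(z)$ is $0$, while $\thaw(z)$ reduces to a term with $k$-th digit $1$. This contradicts~\eqref{eq:thaw}.
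\end{proof}

\begin{theorem}\label{thm:universal}
The divisibility order embeds into $(A,\succ^*)$ for every witness for $R_0$ on the set of all ground terms. Consequently, a well-founded partial order is universal if and only if the divisibility order embeds into it.
\end{theorem}

\begin{proof}
For a finite set $X$ of positive integers let $t_X=a_1(\dots a_k(\nil)\dots)$, where $k=\max X$ (and $k=0$ for $X=\varnothing$), and $a_i=1$ if and only if $i\in X$. We claim that
\[
 \sem{t_X}\succ^*\sem{t_Y}\iff X\supseteq Y.
\]
If $X\supseteq Y$, then $t_X\red t_Y$, and Theorem~\ref{thm:evw} applies.

Otherwise, choose $k\in Y\setminus X$. Let $z=\bar b_1(\dots\bar b_l(\nil)\dots)$, where $l=\max(X\cup Y)$, and $b_i=1$ if and only if $i\in X$. With $k-1$ skip steps and one reset we obtain
\[
 \cmp(t_Y,z,z)\to^+\cmp(\thaw(z),z,z)\red\cmp(t_X,z,z).
\]
If $\sem{t_X}\succ^*\sem{t_Y}$, then monotonicity gives
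\[
 \sem{\cmp(t_X,z,z)}\succ^*\sem{\cmp(t_Y,z,z)}\succ^+\sem{\cmp(t_X,z,z)},
\]
contrary to well-foundedness. This proves the claim. Mapping a positive integer to its set of divisors embeds divisibility into inclusion, and the first assertion follows.

By Lemma~\ref{lem:R0}, a universal order carries such a witness. Conversely, an embedding of the divisibility order transports every $\mathcal D_R$ into the given order.
\end{proof}

An order has \emph{finite dimension} if it is the intersection of finitely many linear orders~\cite{DM41}. Examples are the ordinals, the componentwise order on $\N^d$, and the order of matrix interpretations ($a_1>b_1$ and $a_j\ge b_j$ for all $j$), which has dimension at most $d+1$.

\begin{corollary}
No order of finite dimension carries a witness for $R_0$ on all ground terms, whatever the operations are.
\end{corollary}

\begin{proof}
We use the standard example of~\cite{DM41}. Suppose that inclusion of finite sets is the intersection of $k$ linear orders, and let $X_i=\{1,\dots,k+1\}\setminus\{i\}$. For each $i\le k+1$, one of the orders has $\{i\}>X_i$. Some order does so for two indices $i\ne j$, and then $\{i\}>X_i\ge\{j\}>X_j\ge\{i\}$, which is impossible.
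\end{proof}

\section{Local Relative Termination}\label{sec:relative}

We write $\SN_{R/S}(L)$ if no $(R\cup S)$-reduction from $L$ contains infinitely many $R$-steps. By~\cite[Section~4]{EVW10} this is equivalent to the existence of an \emph{extended witness}. This is a partial algebra whose language contains $L$ and which is monotone for two relations $\succ$ and $\sqsupseteq$. These must be partial models for $R$ and $S$, respectively, and $\succ$ must terminate relative to $\sqsupseteq$. Here no decidable choice of relations serves all problems.

\begin{proposition}
Let $\succ$ and $\sqsupseteq$ be hyperarithmetical relations on $\N$ such that $\succ$ terminates relative to $\sqsupseteq$. There are $R$, $S$ and a ground term $t$ with $\SN_{R/S}(\{t\})$ that have no extended witness on a subset of $\N$ with the restrictions of these relations.
\end{proposition}

\begin{proof}
Otherwise $\SN_{R/S}(\{t\})$ would be equivalent to the existence of a subset of $\N$ and of partial operations satisfying conditions that are arithmetical in them and in $\succ,\sqsupseteq$. It would thus be a $\Sigma^1_1$ property of $R,S,t$.

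Endrullis, Geuvers and Zantema~\cite{EGZ09} proved that relative termination of a single term is $\Pi^1_1$-complete when $R$-steps are allowed only at the root. To reduce their problem to ours, replace the variables of $t$ by fresh constants, and put one fresh unary symbol on top of $t$ and of both sides of each rule of $R$. So our problem is $\Pi^1_1$-hard, and hence not $\Sigma^1_1$.
\end{proof}

\section{One Combinator}\label{sec:one}

We now turn from the order to the domains of the operations. In this section we treat the cases in which a finite model describes them exactly.

\begin{theorem}\label{thm:one}
For a finite set of proper combinators of order $1$, the terminating ground terms are the language of a finite partial model. The same holds for a single proper combinator of order $2$, with a model of at most three elements.
\end{theorem}

\begin{proof}
Take the ground normal forms as carrier. Let $u*v$ be the normal form of $uv$ if $uv$ terminates, and let it be undefined otherwise. By O'Donnell's theorem and confluence, a ground term is defined in this algebra exactly when it terminates, and its value is then its normal form. Hence the algebra is a partial model. For order $1$ the only normal forms are the constants, and we are done.

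Let $\cC xy\to E$ have order $2$. We identify the normal forms $\cC,\ \cC\cC,\ \cC(\cC\cC),\dots$ with $0,1,2,\dots$. Then $0*n=n+1$, and $(m+1)*n$ is the value of $E$ at $x=m$, $y=n$, if this exists. If $*$ is total, a model with one element suffices. Otherwise we show that the definedness and the class of $m*n$ depend only on the classes of $m$ and $n$ in the partition
\[
 \{0\},\quad\{1\},\quad\{2,3,\dots\}.
\]
The quotient is then the required model. For $m=0$ the condition clearly holds.

If $E$ is a variable, then $*$ is total, so let $E$ be an application. A defined pair $(m+1,n)$ \emph{calls} $(m',n')$ if $E$ has a subterm $uv$ in which $u,v$ have the values $m',n'$. The called pair is then defined and has a shorter longest reduction. This has two consequences. First, by induction all values of $*$ are positive. Second, if every defined pair in a set $K$ calls a pair in $K$, then no pair in $K$ is defined.

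If $E$ has a subterm $(uv)w$, take $K=\{(m,n)\mid m\ge1\}$. It follows that $m*n$ is defined only for $m=0$, as required. Otherwise $E=v_1(v_2(\dots(v_{r-1}v_r)\dots))$ with variables $v_i$. If $v_1,\dots,v_{r-1}$ are all $x$, then $*$ is total by induction on $m$. If $E=yx$, it is total by induction on $m+n$. Two cases remain.

\emph{Case 1: $E$ has a subterm $yu$ with $u\ne x$.} Taking $K=\{(m,n)\mid m,n\ge1\}$ shows that all these pairs are undefined. It remains to consider $m*0$ for $m\ge2$. If $E$ has a subterm $xu'$ with $u'\neq y$, then each such pair, if defined, calls a pair in $K$; so none is defined. If $E$ has no such subterm, all $m*0$ are defined, by induction on $m$. Their values are all $1$ if $E=yy$. Otherwise $E=yu$ for an application $u$, and the values are all at least $2$.

\emph{Case 2: $E=x(\dots(x(yx))\dots)$ with at least one leading $x$.} A defined value $(m+1)*n$ equals $m*n'$ for some $n'\ge1$. By induction on $m$, all values other than $0*0$ are at least $2$. Let $K$ consist of the pairs $(m,n)$ with $m\ge2$, or with $m=1$ and $n\ge2$. A defined pair with $m\ge2$ calls $(m-1,\,n*(m-1))\in K$, and a defined pair $(1,n)$ with $n\ge2$ calls $(n,0)\in K$. So $*$ is undefined on $K$. The remaining pairs with $m\ge1$ are $(1,0)$ and $(1,1)$, whose classes are singletons.
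\end{proof}

\begin{example}
The Owl falls under Case~1: $m*n$ is defined exactly when $m=0$ or $n=0$. Merging the two positive classes gives the model computed in~\cite[Section~7]{EVW10}.
\end{example}

\section{Two Combinators}\label{sec:two}

In this section we compile a program into a rule $\cG xy\to E$, to be used together with
\[
 \cT xy\to yx .
\]
A normal form is now only a string of $\cT$'s and $\cG$'s, and $E$ may not contain constants. We deal with this by storing the program underneath every numeral. A short string serves as the address of a function, and a numeral is a string of $\cT$'s on top of the longest address. Applying a numeral to itself cancels these $\cT$'s and returns an address, from which all lower addresses can be obtained. Unwanted terms are removed by applying them to identities, a device familiar from the $\lambda I$-calculus~\cite[Chapter~9]{Bar84}.

\subsection*{Programs}

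\begin{definition}
A \emph{program} consists of a number $m\ge2$ and indices $t_i,u_i,p_i,q_i\in\{0,\dots,m\}$ for $3\le i\le m$. It defines partial functions $f_0,\dots,f_m$ on $\N$ by $f_0(n)=n$, $f_1(n)=n+1$, $f_2(n)=n\monus1$ and, for $i\ge3$,
\[
 f_i(n)=\ite{f_{t_i}(n)}{f_{p_i}(f_{u_i}(n))}{f_{q_i}(f_{u_i}(n))}.
\]
Evaluation of $f_i(n)$ makes three \emph{calls}, in this order: to $f_{t_i}(n)$, to $f_{u_i}(n)$, and to the selected one of $f_{p_i},f_{q_i}$ on the value of the second call.
\end{definition}

\begin{lemma}\label{lem:programs}
Any finitely many partial computable functions on $\N$ occur among the functions of one program.
\end{lemma}

\begin{proof}
Composition ($t_i=0$, $p_i=q_i$) and case distinction ($u_i=0$) are special cases of the scheme, and recursion is unrestricted. With auxiliary functions we can therefore define, for each fixed $d\ge2$:
\begin{align*}
 \w{mul}_d(n)&=\ite{n}{\w{mul}_d(n\monus1)+d}{n}\\
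 \w{rem}_d(n)&=\ite{n\monus(d-1)}{\w{rem}_d(n\monus d)}{n}\\
 \w{div}_d(n)&=\ite{n\monus(d-1)}{\w{div}_d(n\monus d)+1}{n\monus d}\\
 \w{exp}(n)&=\ite{n}{\w{mul}_2(\w{exp}(n\monus1))}{n+1}\\
 \w{log}(n)&=\ite{n\monus1}{\w{log}(\w{div}_2(n))+1}{n\monus1}.
\end{align*}
Every partial computable function is computed by a register machine that holds input and output in its first register, with the other registers zero at the start and at the end. Following Minsky~\cite{Min67}, code the registers as $2^{r_1}3^{r_2}\cdots$, and introduce a function $h_j$ for each line $j$. For the register with prime $d$, an increment becomes $h_j(n)=h_{j'}(\w{mul}_d(n))$. A test with decrement becomes
\[
 h_j(n)=\ite{\w{rem}_d(n)}{h_{j'}(n)}{h_{j''}(\w{div}_d(n))},
\]
and halting becomes $h_j(n)=n$. The machine computes $\w{log}\circ h_1\circ\w{exp}$. Programs for several functions can be joined by renumbering.
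\end{proof}

Fix a program, put $t_2=u_2=p_2=q_2=0$, and let
\[
 \kappa=m+1,\qquad M=m+3,\qquad N=6M+2 .
\]
The address $\kappa$ will hold a function that erases its argument. Define normal forms $g_n$ and $e_n$ by
\[
 g_0=\cT,\qquad g_n=\cG x_n\quad(1\le n\le M),\qquad g_n=e_{n-1}\quad(n>M),\qquad e_n=\cT g_n,
\]
where $x_1=\cT$ and $x_n=e_{n-1}$ for $2\le n\le M$. Write $\cI=e_0=\cT\cT$. Note that $e_{n+1}=\cT e_n$ for $n\ge M$. The term $e_i$ is the address of $f_i$, and $e_{N+n}$ is the numeral for $n$. The rule for $\cT$ gives
\begin{equation}\label{eq:T}
 \cI\,s\to s\,\cT,\qquad \cI\,(\cT s)\red\cT s,\qquad(\cT s)(\cT s')\red s\,s' .
\end{equation}
In particular $\cI\,e_b\red e_b$ and $e_a\,e_b\red g_a\,g_b$.

\subsection*{The rule for $\cG$}

On $e_0,\dots,e_M$, application will behave like the following operation on $\{0,\dots,M\}$:
\[
 0\circ b=b,\qquad a\circ b=a-1\quad(a>0).
\]
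This operation can express finite tables.

\begin{lemma}\label{lem:tables}
For every $\varphi\colon\{0,\dots,M-1\}^2\to\{0,\dots,M-2\}$ there is a term built from $\circ$, the constants $0$ and $M-1$, and two variables that has the value $\varphi(a,h)$ at $(a,h)$.
\end{lemma}

\begin{proof}
Since $a\circ0=a\monus1$, we can subtract constants and express all constants below $M$. For $a<M$, the term $\neg a=(a\circ(M-1))\monus(M-2)$ has value $1$ if $a=0$ and value $0$ otherwise. On the truth values $0,1$, the term $\neg z$ is negation and $(\neg z)\circ z'$ is conjunction. The term $\neg(a\monus k)$ tests whether $a\le k$. Hence we can test whether $(a,h)$ equals a given pair.

For a truth value $z$ and a constant $k\le M-2$, the term $((\neg z)\circ(k+1))\circ b$ has value $k$ if $z=1$ and value $b$ if $z=0$. Nest these conditionals over all pairs.
\end{proof}

We write $D(s)$ for $s\,s$, and $s\ominus k$ for $s\;\w{id}\cdots\w{id}$ with $k$ copies of the term $\w{id}$ defined below. Exponents denote iteration; for a term $S$ we let $S^k(s)=S(\cdots(S\,s)\cdots)$.

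\begin{definition}\label{def:E}
The term $E$ in the rule $\cG xy\to E$ is defined by the following abbreviations:
\begin{align*}
 \w{id}&=D^M(x) & \w{lo}&=(K\;\w{arg})\ominus M\\
 \w{me}&=\w{id}\;x & \w{hi}&=(\w{lo}\;(\w{arg}\ominus M))\ominus M\\
 \w{arg}&=(\w{id}\;y)\ominus M & \w{up}&=\sigma^{4M+4}(\w{lo})\ominus M\\
 \w{top}&=D(\w{arg}) & \w{in}&=S^{3M+1}(\w{up}\;\w{hi})\\
 \w{flag}&=\w{top}\ominus(M-2) & \w{test}&=D((A\;\w{in})\ominus(N-1))\\
 \sigma(s)&=\w{flag}\;(x\;\w{id})\;(x\;s) & \w{out}&=(P\;(S^M(J\;(U\;\w{in}))))\ominus M
\end{align*}
\[
 E=\w{out}\;(\w{flag}\;\w{me}).
\]
Here $K,S,A,U,J,P$ are obtained from Lemma~\ref{lem:tables} for the functions of $(i-1,h)$ in Table~\ref{tab}. We replace $\circ$ by application, $0$ by $\w{id}$, $M-1$ by $\w{top}$, and the first variable by $\w{me}$. The second variable is replaced by $\w{test}$ in $J$ and $P$, and by $\w{id}$ in the other four, which do not depend on $h$.
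\end{definition}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
 & $i=1$ & $2\le i\le m$ & $m<i\le M$\\ \hline
$K$ & $0$ & $\kappa$ & $\kappa$\\
$S$ & $0$ & $1$ & $0$\\
$A$ & $0$ & $t_i$ & $0$\\
$U$ & $0$ & $u_i$ & $\kappa$\\
$J$ & $0$ & $p_i$ if $h>0$, otherwise $q_i$ & $0$\\
$P$ & $0$ & $0$ if $i=2$ and $h>0$, otherwise $1$ & $0$\\ \hline
\end{tabular}
\caption{The tables used in $E$.}\label{tab}
\end{table}

The term $E$ is built from $x$ and $y$ by application and contains both. So $\cG$ is a non-erasing proper combinator of order $2$. Note that $y$ occurs only inside $\w{arg}$. When $x$ and $y$ have been instantiated, we use the same names for the instances of the terms above.

\subsection*{Small arguments}

\begin{lemma}\label{lem:small}
For $a,b\le M$ we have $e_a\,e_b\red e_{a\circ b}$. Moreover $e_1(\cT\,\cI)\red\cI$. If $x=x_i$ with $1\le i\le M$, then $\w{id}\red\cI$ and $\w{me}\red e_{i-1}$.
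\end{lemma}

\begin{proof}
The case $a=0$ is contained in~\eqref{eq:T}. We prove the first assertion for $a,b\le k$ by induction on $k\le M$, and obtain the others along the way. Assume it for $k-1$. Let $1\le i\le k$ and $x=x_i$. Then $\w{id}\red\cI$ and $\w{me}\red e_{i-1}$. For $i>1$ this follows from the induction hypothesis. For $i=1$ it follows from $D(\cT)=\cI$, $\cI\,\cI\red\cI$ and $\cI\,\cT\to\cI$.

Call a term $s$ \emph{short} if $(\cI\,s)\,\cI\cdots\cI\red\cI$, with $M$ trailing copies of $\cI$. We claim that
\begin{equation}\label{eq:short}
 g_i\,s\red e_{i-1}\qquad\text{for all short $s$.}
\end{equation}
Indeed, $g_i\,s$ reduces to $E$ with $y=s$, and $\w{arg}$, $\w{top}$ and $\w{flag}$ reduce to $\cI$. We show that $\w{out}\red\cI$.

If $i>1$, then $\w{out}=t\ominus M$, where $t$ is built by application from $x=e_{i-1}$ and $\w{arg}$. By the induction hypothesis $t$ reduces to some $e_j$ with $j<k$, and so $\w{out}\red\cI$. If $i=1$, then outside $\w{id}$ and $\w{me}$ the variable $x$ occurs only in $\sigma$, and
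\[
 \sigma(\cI)\red\cI\,(\cT\,\cI)\,(\cT\,\cI)\red(\cT\,\cI)(\cT\,\cI)\red\cI\,\cI\red\cI .
\]
So the six tables and all terms from $\w{lo}$ to $\w{out}$ reduce to $\cI$. In both cases $E\red\cI\,(\cI\,e_{i-1})\red e_{i-1}$, which proves~\eqref{eq:short}.

The terms $\cT$ and $\cI$ are short. Hence $e_1(\cT\,\cI)\red g_1\,\cI\red\cI$, and $e_i\,\cI\red g_i\,\cT\red e_{i-1}$ for $1\le i\le k$. It follows that every $g_b$ with $b\le k$ is short, because $\cI\,g_b\to g_b\,\cT\red e_{b\monus1}$. Now~\eqref{eq:short} gives $e_a\,e_b\red g_a\,g_b\red e_{a-1}$ for $1\le a\le k$ and $b\le k$.
\end{proof}

\begin{lemma}\label{lem:arith}
For all $n$ we have $e_n\,\cI\red e_{n\monus1}$ and $D(e_n)\red e_{\min(n,M)\monus1}$.
\end{lemma}

\begin{proof}
For $n\le M$ use Lemma~\ref{lem:small}. For $n>M$ we have $g_n=e_{n-1}=\cT g_{n-1}$. Hence $e_n\,\cI\red g_n\,\cT\to\cT g_{n-1}=e_{n-1}$, and $D(e_n)\red g_n\,g_n=D(e_{n-1})$.
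\end{proof}

Call a term \emph{small} if it reduces to some $e_j$ with $j\le M$. Applications of small terms to small terms are small. If $s$ is small and $x=x_i$, then $s\ominus M\red\cI$.

\subsection*{Large arguments}

Let $1\le i\le M$ and $n>M$. Then $e_i\,e_n\red g_i\,e_{n-1}\to E$, with $x=x_i$ and $y=e_{n-1}$, and
\[
 \w{arg}\red e_{n-M-1}.
\]
If $n\ge2M+1$, then Lemmas~\ref{lem:small} and~\ref{lem:arith} also give
\begin{equation}\label{eq:large}
 \w{top}\red e_{M-1},\qquad\w{flag}\red e_1,\qquad\w{flag}\;\w{me}\red\cI .
\end{equation}
In this case each of $K,S,A,U$ reduces to $e_j$, where $j$ is its entry in Table~\ref{tab}. So do $J$ and $P$, provided that $\w{test}\red e_h$ with $h<M$. By Lemma~\ref{lem:arith}, this proviso holds whenever $A\;\w{in}$ reduces to some $e_j$.

The next two lemmas provide the successor and the eraser.

\begin{lemma}\label{lem:succ}
If $n\ge3M+1$, then $e_1\,e_n\red e_{n+1}$.
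\end{lemma}

\begin{proof}
Here $x=\cT$ and all table entries are $0$. Both $\w{lo}$ and $\w{arg}\ominus M$ reduce to $e_{n-2M-1}$. So $\w{hi}\red D(e_{n-2M-1})\ominus M\red\cI$. For $j\ge M$, Lemma~\ref{lem:small} and~\eqref{eq:large} give
\[
 \sigma(e_j)\red e_1\,(\cT\,\cI)\,(\cT e_j)\red\cI\,e_{j+1}\red e_{j+1}.
\]
As $n-2M-1\ge M$, we obtain successively
\[
 \w{up}\red e_{n+M+3},\qquad\w{in}\red e_{n+M+2},\qquad\w{out}\red e_{n+2},\qquad E\red e_{n+2}\,\cI\red e_{n+1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:erase}
For every $n$, the term $e_\kappa\,e_n$ is small.
\end{lemma}

\begin{proof}
We use induction on $n$. For $n\le M$ apply Lemma~\ref{lem:small}. For $M<n\le2M$, both $x=e_{\kappa-1}$ and $\w{arg}$ are small, and hence so is $E$.

Let $n\ge2M+1$. The term $K\;\w{arg}$ reduces to $e_\kappa\,e_{n-M-1}$, which is small by induction. Thus $\w{lo}\red\cI$ and $\w{hi}\red e_{n'}$, where $n'=n\monus(3M+1)<n$. Since $x$, $\w{id}$, $\w{flag}$ and $\w{lo}$ are small, $\w{up}\red\cI$. The entries for $S,A,J,P$ are $0$, so $\w{in}$ and $A\;\w{in}$ reduce to $e_{n'}$. Now $U\;\w{in}\red e_\kappa\,e_{n'}$ is small by induction. Therefore $\w{out}\red\cI$ and $E\red\cI$.
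\end{proof}

\begin{theorem}\label{thm:sim}
Let $0\le i\le m$ and $n\in\N$.
\begin{enumerate}[(i)]
\item If $f_i(n)$ is defined, then $e_i\,e_{N+n}$ terminates, with normal form $e_{N+f_i(n)}$.
\item If the evaluation of $f_i(n)$ calls $f_j(n')$, then $e_i\,e_{N+n}\to^+C[e_j\,e_{N+n'}]$ for some context $C$.
\item If $f_i(n)$ is undefined, then $e_i\,e_{N+n}$ has an infinite reduction.
\end{enumerate}
\end{theorem}

\begin{proof}
By Church's theorem it suffices in (i) to give one reduction to the normal form. For $i=0$ use~\eqref{eq:T}, and for $i=1$ use Lemma~\ref{lem:succ}.

Let $2\le i\le m$. By Lemma~\ref{lem:erase}, $K\;\w{arg}$ is small. As in the proof of that lemma, $\w{lo}\red\cI$, $\w{up}\red\cI$ and $\w{hi}\red e_{N+n-3M-1}$. Since $N-3M-1=3M+1$ and $S\red e_1$, Lemma~\ref{lem:succ} gives $\w{in}\red e_{N+n}$. Hence
\begin{equation}\label{eq:calls}
 A\;\w{in}\red e_{t_i}\,e_{N+n},\qquad U\;\w{in}\red e_{u_i}\,e_{N+n}.
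\end{equation}
Suppose that these two terms reduce to $e_{N+n_1}$ and $e_{N+n_2}$. Then $\w{test}\red D(e_{n_1+1})\red e_h$ with $h=\min(n_1,M-1)$, so $h>0$ if and only if $n_1>0$. Thus
\begin{equation}\label{eq:last}
 J\;(U\;\w{in})\red e_j\,e_{N+n_2},\qquad\text{where $j=p_i$ if $n_1>0$, and $j=q_i$ otherwise.}
\end{equation}
Suppose further that this term reduces to $e_{N+n_3}$. If the entry for $P$ is $1$, then $\w{out}\red e_{N+n_3+1}$ and $E\red e_{N+n_3}$. If it is $0$, then $\w{out}\red e_{N+n_3}$ and $E\red e_{N+n_3-1}$.

For $i=2$ all these suppositions hold with $n_1=n_2=n_3=n$, and the result is $e_{N+(n\monus1)}$. For $i\ge3$, assertion (i) follows by induction on the length of the evaluation of $f_i(n)$.

Assertion (ii) follows from~\eqref{eq:calls} and~\eqref{eq:last}; the third call is made only after the first two have returned, so (i) applies to those. If $f_i(n)$ is undefined, then its evaluation makes a call that is undefined. Iterating (ii) now gives (iii).
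\end{proof}

\section{Undecidable Domains and the Word Problem}\label{sec:undec}

Let $H\subseteq\N$ be recursively enumerable and undecidable. By Lemma~\ref{lem:programs} there is a program with indices $u,p,i$ such that:
\begin{itemize}
\item $f_u$ is total and has range $H$;
\item $f_p$ has domain $H$ and takes only the value $0$;
\item $t_i=0$, $u_i=u$ and $p_i=q_i=p$, so that $f_i=f_p\circ f_u$.
\end{itemize}
Let $\cG$ be the combinator for this program, and let $R$ consist of the two rules for $\cT$ and $\cG$.

\begin{theorem}\label{thm:undec}
The set $L=\{e_i\,e_{N+n}\mid n\in\N\}$ is regular, and $\SN_R(L)$ holds. Every set of terminating ground terms that contains $L$ and is closed under rewriting and subterms is undecidable. In particular, so is the language of every witness for $R$ on $L$.
\end{theorem}

\begin{proof}
The set $L$ is regular because $e_{N+n+1}=\cT e_{N+n}$. Its terms terminate by Theorem~\ref{thm:sim}(i), as $f_i$ is total.

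Let $L'$ be a set as in the statement. If $k\in H$, say $k=f_u(n)$, then $f_i(n)$ calls $f_p(k)$. By Theorem~\ref{thm:sim}(ii) and the closure properties, $e_p\,e_{N+k}\in L'$. If $k\notin H$, then $e_p\,e_{N+k}$ does not terminate, and so is not in $L'$. Thus $H$ reduces to $L'$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. It also limits the transformation from local to global termination in~\cite[Section~6]{EVW10}. Whichever finite partial model accepting $L$ is used for labelling, its language contains a non-terminating term, and so the labelled system does not terminate.

For the word problem we also read $\cT$ and $\cG$ as the $\lambda$-terms $\lambda xy.yx$ and $\lambda xy.E$.

\begin{theorem}\label{thm:word}
It is undecidable whether a term built from $\cT$ and $\cG$ is equal to $\cT\cT$. This holds for convertibility in $R$, for $\beta$-equality and for $\beta\eta$-equality. Hence the word problem for proper combinators of order less than $3$ is undecidable.
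\end{theorem}

\begin{proof}
Let $s_k=e_p\,e_{N+k}\,\cI\cdots\cI$, with $N$ copies of $\cI$. If $k\in H$, then $s_k\red e_N\,\cI\cdots\cI\red\cI=\cT\cT$, so all three equalities hold.

If $k\notin H$, then $s_k$ has an infinite $R$-reduction, and hence an infinite $\beta$-reduction. Both combinators are non-erasing, so $s_k$ is a $\lambda I$-term. We use two standard results~\cite{Bar84}: a $\lambda I$-term with a $\beta$-normal form has no infinite $\beta$-reduction, and a term has a $\beta\eta$-normal form if and only if it has a $\beta$-normal form. So $s_k$ has no $\beta\eta$-normal form. But $\cT\cT$ has the normal form $\lambda z.z(\lambda xy.yx)$. By confluence the two terms are not $\beta\eta$-equal, and therefore not equal in either of the finer senses.

Convertibility in a larger system of proper combinators lies between convertibility in $R$ and $\beta\eta$-equality. The same reduction thus applies to every system that contains $\cT$ and $\cG$.
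\end{proof}

\section{Conclusion and Future Work}

For finite TRSs, the algebras in the characterisation of local termination can all be placed inside one order, and we have identified the least such order. Their operations can be made partial computable, but their domains cannot in general be made decidable. For combinators of order two the boundary lies between one combinator, where three states suffice, and two combinators, which can run any program.

We have not settled the case of a single combinator of order three or more. The Starling has a finite partial model for its terminating terms, but we do not know whether some other combinator of order three has an undecidable termination problem. Our optimality result for the number of combinators concerns termination only, and does not decide the word problem for each single combinator of order two. The word problem for the Starling is also untouched by our construction. Finally, the term $E$ is very large, and it would be interesting to find a small companion of $\cT$ with the same power.

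\end{document}
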